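\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmU}{Theorem 1$'$}
\newtheorem*{thmE}{Theorem 2$'$}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title[The Kozma--Olevski\u\i\ threshold]{A short proof of the Kozma--Olevski\u\i\\ quasi-analyticity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kozma and Olevski\u\i\ which determines how fast the negative coefficients of a null series can decay. The extremal series is an explicit lacunary product composed with a M\"obius map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A \emph{null series} is a trigonometric series
\begin{equation}\label{eq:series}
\sum_{n\in\mathbb{Z}}c(n)e^{int}
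\end{equation}
whose sum is zero almost everywhere (a.e.), although not all its coefficients vanish. Such series have been known since Menshov's work of 1916; see \cite{KS94}. By the theorems of Abel and Privalov, each of them has some nonzero coefficient with $n<0$. Kozma and Olevski\u\i\ discovered that these coefficients can nevertheless be square summable \cite{KO03}, and then found exactly how small they can be \cite{KO06}. Their result concerns the condition
\begin{equation}\label{eq:decay}
c(n)=O\big(e^{-\omega(\log|n|)}\big),\qquad n\to-\infty,
\end{equation}
where $\omega:\mathbb{R}^+\to\mathbb{R}^+$, and it has two halves.

\begin{thm}\label{thm:U}
If $\omega(t)/t$ is increasing and $\sum1/\omega(n)<\infty$, then no null series satisfies \eqref{eq:decay}.
\end{thm}

\begin{thm}\label{thm:E}
If $\omega(t)/t$ is concave and $\sum1/\omega(n)=\infty$, then some null series satisfies \eqref{eq:decay}.
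\end{thm}

For instance, $\omega(t)=t\log(t+2)$ yields a $C^\infty$ function which is the a.e.\ sum of a power series on the circle but is not in $H^2$. Here we prove both theorems, including the stronger versions given in \cite{KO06}, using only textbook facts.

\subsection{}
Most of \cite{KO06} is devoted to Theorem \ref{thm:E}. A harmonic function with prescribed singularities is built over a random Cantor set. All derivatives of its conjugate are estimated, and a fourth moment computation shows that the coefficients of the resulting series tend to zero. The probabilistic argument is used again in \cite{KO10}, and we know of no other proof of the theorem.

We take instead a product $\prod\psi_k(z^{N_k})$ with $N_{k+1}=N_k^2$. Each $\psi_k$ vanishes on an arc and is very close to an explicit analytic function. We make no attempt to get the coefficients of this product to tend to zero. It is enough that the $l^1$ norms of the partial products grow like a small power of $N_k$, because a M\"obius change of variable then produces the decay. Such a change preserves analytic functions, so it does no harm to the negative spectrum. Neither random choices nor conjugate functions are needed.

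For Theorem \ref{thm:U} we keep the plan of \cite{KO06}, which is to compare means of truncated logarithms on consecutive circles; its authors trace this framework to earlier work, including \cite{B88}. The simplification here is in the execution. Density points, Brownian motion and harmonic measure estimates are replaced by a single use of the maximum principle. We also work with functions that are subharmonic in the whole disk, so that no estimates in annuli are required.

\subsection{}
The ingredients have a history. The idea of balancing a very negative logarithm on a small set against a moderately positive one elsewhere is from \cite{KO06}. Lacunary products go back to F.~Riesz and are a standard source of null series. Products with dilated analytic factors appear in the representation theorems of \cite{KO01}, and products of dilated cutoffs have recently been used in \cite{LP26}. That a nonlinear change of variable can create Fourier decay is familiar from Kaufman's work \cite{K84}. The bound we use for powers of a M\"obius map is known \cite{SZ17}. Powers of Blaschke products have served to make Taylor coefficients small in \cite{BFZ21} and \cite{CEZ26}; see also \cite[\S1.3]{LP26} for related work of Limani with inner functions. The harmonic majorant in Lemma \ref{lem:small} is the classical one from the local Fatou theorem. What appears to be new is that a product and a M\"obius map together reach the exact threshold.

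\section{Preliminaries}

\subsection{}
Let $\D$ be the unit disk and $\m$ the normalized length on $\partial\D$. For $f$ on $\partial\D$ put $\widehat f(n)=\int f(\zeta)\zeta^{-n}\,d\m$. The letters $C,c$ stand for positive constants which may change from line to line. ``Increasing'' is meant in the wide sense.

For $\lambda\ge0$ set
\[
\|f\|_{[\lambda]}=\sum_{n}|\widehat f(n)|\,e^{\sqrt{\lambda|n|}},\qquad \|f\|_A=\|f\|_{[0]}.
\]
These norms increase with $\lambda$ and dominate $\|f\|_\infty$. From the definition and the subadditivity of the square root,
\begin{equation}\label{eq:algebra}
\|fg\|_{[\lambda]}\le\|f\|_{[\lambda]}\|g\|_{[\lambda]},\qquad
\|f(z^N)\|_{[\lambda]}=\|f\|_{[N\lambda]}.
\end{equation}

\subsection{}
Fix a continuous $\chi:\mathbb{R}\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$, such that
\begin{equation}\label{eq:chi}
\Big|\int\chi(x)e^{-ix\xi}\,dx\Big|\le Ce^{-2\sqrt{|\xi|}}.
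\end{equation}
The usual example is the indicator of $[-\frac34,\frac34]$ convolved with the uniform probability measures on all the intervals $[-l_j,l_j]$, where $l_j=cj^{-3/2}$ and $\sum l_j=\frac14$. Indeed, for large $|\xi|$ at least $c|\xi|^{2/3}$ of the factors $\sin(l_j\xi)/(l_j\xi)$ have modulus at most $\frac12$.

\subsection{Two classical facts}
The first is van der Corput's lemma \cite[Chap.~VIII, \S1.2]{S93}.

\medskip
\emph{If $\varphi$ is real and smooth on an interval $I$, $q\ge2$, and $|\varphi^{(q)}|\ge\Lambda>0$ on $I$, then $|\int_Ie^{i\varphi}|\le C_q\Lambda^{-1/q}$.}
\medskip

The second is Riemann's localization principle \cite[p.~54]{KS94}.

\medskip
\emph{If the Fourier coefficients of a distribution $S$ on $\partial\D$ tend to zero, then its Fourier series converges to zero at each point outside its support.}

\section{Construction of the null series}

\subsection{}
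A positive concave function on $\mathbb{R}^+$ is increasing and grows at most linearly. Theorem \ref{thm:E} is therefore contained in the following statement, which covers Theorem 3$'$ of \cite{KO06} and the extension noted after it.

\begin{thmE}
Suppose that $\omega(t)/t$ is increasing, $\omega(t)=e^{o(t)}$ and $\sum1/\omega(n)=\infty$. Then some nontrivial series \eqref{eq:series} satisfies \eqref{eq:decay} and converges to zero at every point outside a compact set of measure zero.
\end{thmE}

We first describe one factor of the product and the change of variable. The constants in these two lemmas are absolute. We then show that each new factor changes the product by an analytic function with high frequencies, plus a very small error.

\subsection{One factor}

\begin{lem}\label{lem:block}
Let $A>0$ and $0<\eps\le\frac12$. There are a function $E$, analytic in a neighborhood of $\overline{\D}$ with $E(0)=1$, and a continuous function $\psi$ on $\partial\D$ such that
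\begin{enumerate}
\item[(i)] $\psi(e^{it})=0$ for $|t|\le\eps/2$;
\item[(ii)] $|\psi-E|\le e^{-A}$ on $\partial\D$;
\item[(iii)] $\|E\|_{[\eps]}$ and $\|\psi\|_{[\eps]}$ are at most $C\eps^{-1}e^{4A\eps}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi_\eps(e^{it})=\chi(t/\eps)$ for $|t|\le\pi$, and put
\[
E(z)=\exp\Big(-\frac{8A\eps z}{1+\eps-z}\Big),\qquad\psi=(1-\chi_\eps)E.
\]
Then (i) is clear. For $|t|\le\eps$ the number $w=(1+\eps)e^{-it}-1$ satisfies $|w|\le2\eps$ and $\real w\ge\eps-(1+\eps)\eps^2/2\ge\eps/2$. Hence $\real(1/w)\ge1/(8\eps)$ and $|E(e^{it})|=|e^{-8A\eps/w}|\le e^{-A}$. This gives (ii).

Since $\real\frac{u}{1-u}>-\frac12$ for $|u|<1$, we have $|E|\le e^{4A\eps}$ in the disk $|z|<1+\eps$. By Cauchy's estimate,
\[
|\widehat E(n)|\le e^{4A\eps}(1+\eps)^{-n}\le e^{4A\eps}e^{-\eps n/2},\qquad n\ge0.
\]
As $\sqrt{\eps n}\le1+\eps n/4$, summation gives (iii) for $E$. By \eqref{eq:chi} we have $\|\chi_\eps\|_{[\eps]}\le C\eps\sum_ne^{-\sqrt{\eps|n|}}\le C$, so (iii) for $\psi$ follows from \eqref{eq:algebra}.
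\end{proof}

\subsection{The change of variable}
Consider the automorphism of the disk
\[
b(z)=\frac{7z-1}{7-z}.
\]

\begin{lem}\label{lem:b}
Let $\|f\|_A<\infty$ and $M\ge1$.
\begin{enumerate}
\item[(i)] If $f$ has spectrum in $[M,\infty)$, then $\widehat{f\circ b}(n)=0$ for $n<0$, and $|\widehat{f\circ b}(n)|\le CM^{-1/3}\|f\|_A$ for all $n$.
\item[(ii)] If $f$ has spectrum in $[-M,M]$, then $|\widehat{f\circ b}(n)|\le3^M2^{-|n|}\|f\|_A$ for $n<0$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $f=z^j$, that is, $f\circ b=b^j$.

(i) The function $b^j$ is analytic on $\overline\D$, so its negative coefficients vanish. Write $b(e^{it})=e^{i\theta(t)}$. Then $\theta'(t)=24/(25-7\cos t)$, so $\theta''$ vanishes only at $0$ and $\pi$, and these zeros are simple. Divide the circle into four arcs, on each of which either $|\theta''|\ge c$ or $|\theta'''|\ge c$. Van der Corput's lemma with $\varphi(t)=j\theta(t)-nt$ gives $|\widehat{b^j}(n)|\le Cj^{-1/3}$.

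(ii) The function $b^j$ is analytic on the annulus $\frac12\le|z|\le1$, and $\frac13\le|b|\le1$ on $|z|=\frac12$. Apply Cauchy's estimate on this circle.
\end{proof}

\subsection{Auxiliary sequences}
Put
\[
N_k=2^{2^k},\qquad\delta_k=e^{-\omega(2^{k+1})},\qquad
A_k=\log\frac{N_k}{\delta_k},\qquad\eps_k=\frac{\log N_k}{50A_k}\le\frac1{50}.
\]
Since $\omega(t)/t$ increases, $A_k\le C\omega(2^{k+1})$. Therefore, by Cauchy's condensation test,
\begin{equation}\label{eq:diverge}
\sum\eps_k\ge c\sum\frac{2^{k+1}}{\omega(2^{k+1})}=\infty.
\end{equation}
Let $E_k$ and $\psi_k$ be given by Lemma \ref{lem:block} for $A_k$ and $\eps_k$. Note that $e^{4A_k\eps_k}=N_k^{2/25}$, while $A_k$ and $1/\eps_k$ are $N_k^{o(1)}$ because $\omega(t)=e^{o(t)}$. So, if $k_0$ is large enough, then for all $k\ge k_0$
\begin{gather}
\eps_k\ge N_k^{-1/2},\qquad\|E_k\|_{[\eps_k]}\le N_k^{1/10},\qquad\|\psi_k\|_{[\eps_k]}\le N_k^{1/10},\label{eq:large1}\\
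N_k^{1/10}\exp\big(-\tfrac12N_k^{1/8}\big)\le e^{-A_k}.\label{eq:large2}
\end{gather}

\subsection{The product}
Define on $\partial\D$
\[
P_{k_0}=1,\qquad P_{k+1}(z)=P_k(z)\,\psi_k(z^{N_k}),
\]
and let $p_k$ be the part of the Fourier series of $P_k$ with $|n|\le N_k/2$.

\begin{lem}\label{lem:product}
For $k\ge k_0$ we have
\begin{equation}\label{eq:P}
\|P_k\|_A\le N_k^{1/10},\qquad\|P_k-p_k\|_\infty\le e^{-A_k}.
\end{equation}
Moreover $P_{k+1}-P_k=Q_k+R_k$, where $Q_k$ has spectrum in $[N_k/2,\infty)$ and
\begin{equation}\label{eq:QR}
\|Q_k\|_A\le N_k^{1/5},\qquad\|R_k\|_\infty\le2N_k^{-9/10}\delta_k.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=N_k^{-3/4}$. For $k_0\le j<k$ we have $N_k\ge N_j^2$, so $N_j\lambda\le N_j^{-1/2}\le\eps_j$. By \eqref{eq:algebra} and \eqref{eq:large1},
\[
\|P_k\|_{[\lambda]}\le\prod_{k_0\le j<k}\|\psi_j\|_{[\eps_j]}\le\prod_{k_0\le j<k}N_j^{1/10}\le N_k^{1/10}.
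\]
For $|n|>N_k/2$ we have $\sqrt{\lambda|n|}\ge\frac12N_k^{1/8}$. With \eqref{eq:large2} this proves \eqref{eq:P}. Now set
\begin{align*}
Q_k&=p_k\cdot\big(E_k(z^{N_k})-1\big),\\
R_k&=(P_k-p_k)\cdot\big(E_k(z^{N_k})-1\big)+P_k\cdot(\psi_k-E_k)(z^{N_k}).
\end{align*}
Since $E_k(0)=1$, the function $E_k(z^{N_k})-1$ has spectrum in $[N_k,\infty)$, and its norm $\|\cdot\|_A$ is at most $N_k^{1/10}$. This gives both claims on $Q_k$. By \eqref{eq:P} and Lemma \ref{lem:block}(ii), each of the two terms of $R_k$ is bounded by $N_k^{1/10}e^{-A_k}=N_k^{-9/10}\delta_k$.
\end{proof}

\subsection{Proof of Theorem 2$'$}
Let $c_k(n)=\widehat{P_k\circ b}(n)$. Lemma \ref{lem:b}(i) and \eqref{eq:QR} give, with an absolute constant $C$,
\[
\sup_n|c_{k+1}(n)-c_k(n)|\le CN_k^{1/5-1/3}+2N_k^{-9/10}.
\]
The right side is summable. Hence $c_k$ converges uniformly on $\mathbb{Z}$ to a sequence $c(n)$ which, like each $c_k$, tends to zero at infinity. Since $c_{k_0}(0)=1$, we may fix $k_0$ so large that $c(0)\ne0$. We claim that this is the required series.

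\smallskip
\emph{The negative coefficients.} Let $N_k\le-n<N_{k+1}$ with $k\ge k_0$. The functions $Q_j\circ b$ contribute nothing to $c(n)$. So, by Lemmas \ref{lem:b}(ii) and \ref{lem:product},
\begin{align*}
|c(n)|&\le|\widehat{p_k\circ b}(n)|+\|P_k-p_k\|_\infty+\sum_{j\ge k}\|R_j\|_\infty\\
&\le N_k^{1/10}\big(\sqrt3/2\big)^{N_k}+\delta_k+2\delta_k\sum_{j\ge k}N_j^{-9/10}\le C\delta_k.
\end{align*}
We used that $\delta_j$ decreases and that $\log(1/\delta_k)=N_k^{o(1)}$. Since $\log|n|<2^{k+1}$, we have $\delta_k\le e^{-\omega(\log|n|)}$, and \eqref{eq:decay} follows.

\smallskip
\emph{Convergence to zero.} The functions $P_k\circ b$ converge as distributions to the distribution $S$ with coefficients $c(n)$. Let
\[
U_k=\{\zeta\in\partial\D:|\arg(\zeta^{N_k})|<\eps_k/2\},\qquad K=\partial\D\setminus\bigcup_{k\ge k_0}U_k.
\]
All $P_j$ with $j>k$ vanish on the open set $U_k$. Thus $S$ is supported on the compact set $b^{-1}(K)$, and by localization the series converges to zero outside this set. As $b$ is a diffeomorphism of the circle, it remains to see that $\m K=0$.

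Let $s_k$ be the least integer with $2^{-s_k}\le\eps_k/(4\pi)$. Then $s_k\le2^k$, because $1/N_k\le\eps_k^2\le\eps_k/50$. If an irrational $x\in(0,1)$ has binary digit $0$ in all the places $2^k+1,\dots,2^k+s_k$, then $e^{2\pi ix}\in U_k$. These conditions concern disjoint blocks of digits, so they are independent. Their measures $2^{-s_k}>\eps_k/(8\pi)$ have infinite sum by \eqref{eq:diverge}. Hence almost every $x$ satisfies one of them, and $\m K=0$. \qed

\subsection{Remark}
It is indicated in \cite{KO06} that higher moments would give $c\in l^p$ for all $p>2$. Here this needs only a change of parameters. In the definition of $\eps_k$, replace $\frac1{50}$ by numbers $\eta_k\ge1/k$ which tend to zero so slowly that $\sum\eps_k$ still diverges. Then $\|Q_k\|_A\le N_k^{o(1)}$. The coefficients of $b^j$ have $l^2$ norm $1$ and $l^\infty$ norm $O(j^{-1/3})$, hence $l^p$ norm $O(j^{-(p-2)/(3p)})$. Those of $R_k\circ b$ have $l^p$ norm at most $\|R_k\|_\infty$. So $c_k$ converges in $l^p$ for every $p>2$.

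\section{Uniqueness}

\subsection{}
We prove the version for analytic functions, which is Theorem 2$'$ of \cite{KO06}.

\begin{thmU}
Suppose that $\omega(t)/t$ is increasing, $\sum1/\omega(n)<\infty$, and the sequence $c(n)$ satisfies \eqref{eq:decay}. Let $F(z)=\sum_{n\ge0}c(n)z^n$ be analytic in $\D$, with $|F(z)|\le C(1-|z|)^{-M}$ for some $M$. If $F$ has the nontangential limit $-\sum_{n<0}c(n)\zeta^n$ at almost every $\zeta\in\partial\D$, then $c(n)=0$ for all $n$.
\end{thmU}

The hypotheses force $\omega(t)/t\to\infty$, so $\sum_{n<0}|c(n)|<\infty$. In the setting of Theorem \ref{thm:U}, the half of \eqref{eq:series} with $n\ge0$ therefore converges a.e.\ by itself. Its coefficients are then bounded, so we may take $M=1$, and Abel's theorem supplies the nontangential limits. Thus Theorem 1$'$ implies Theorem \ref{thm:U}.

\subsection{Truncated logarithms}
From now on $k$ is a sufficiently large integer, and constants may depend on $\omega$ and on the sequence $c(n)$. Put
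\[
a_k=\tfrac12\omega(k),\qquad d_k=\lfloor e^k\rfloor,\qquad r_k=\exp(-e^{-2k}),\qquad
g_k(z)=\sum_{n\ge-d_k}c(n)z^{n+d_k}.
\]
Since $a_k/k$ increases to infinity,
\begin{equation}\label{eq:tail}
\sum_{n<-d_k}|c(n)|\le C\sum_{j\ge k}e^{j-2a_j}\le e^{-a_k-k}.
\end{equation}
The functions $g_k$ are analytic in $\D$, and $|g_k|\le|F|+C$. So there is a constant $B>0$ such that $|g_k(z)|\le e^{Bk}$ for $|z|\le r_k$. Define
\[
v_k=\log^+\big(e^{a_k}|g_k|\big),\qquad L_k=a_k+Bk,\qquad
\mu_k=\frac1{L_k}\int v_k(r_k\zeta)\,d\m(\zeta).
\]
Then $v_k$ is continuous and subharmonic in $\D$, and $0\le v_k\le L_k$ for $|z|\le r_k$. We show that $\mu_k$ tends to zero, and that it is almost increasing.

\begin{lem}\label{lem:small}
$\mu_k\to0$.
\end{lem}

\begin{proof}
Let $\eta>0$ and $\Gamma(\zeta)=\{z:|z-\zeta|<2(1-|z|)\}$. By Egorov's theorem there is a set $X\subset\partial\D$ with $\m X>1-\eta$ such that $F$ tends to its limit within $\Gamma(\zeta)$ uniformly in $\zeta\in X$. Let $h$ be the Poisson integral of the indicator of $\partial\D\setminus X$, and let
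\[
\Omega=\{z\in\D:h(z)<1/13\}.
\]
For a given $z\in\D$, the arc $\{\zeta:z\in\Gamma(\zeta)\}$ has measure at least $(1-|z|)/\pi$, and the Poisson kernel of $z$ is at least $1/(4(1-|z|))$ on it. If this arc misses $X$, then $h(z)\ge1/(4\pi)>1/13$. So every point of $\Omega$ lies in some $\Gamma(\zeta)$ with $\zeta\in X$.

This has two consequences. First, $F$ is bounded on $\Omega$, so $v_k\le L_k$ on $\Omega$ for all large $k$. Second, for fixed $k$,
\[
\limsup_{z\in\Omega,\ |z|\to1}|g_k(z)|\le\sum_{n<-d_k}|c(n)|\le e^{-a_k},
\]
so $v_k(z)\to0$ as $|z|\to1$ in $\Omega$. Since $h=1/13$ on $\partial\Omega\cap\D$, the subharmonic function $v_k-13L_kh$ has nonpositive upper limit at every boundary point of $\Omega$. By the maximum principle,
\[
v_k\le13L_kh
\]
in $\Omega$. At the points of $|z|=r_k$ outside $\Omega$ the same inequality holds, because there $v_k\le L_k$ and $13h\ge1$. Averaging over this circle gives $\mu_k\le13h(0)<13\eta$ for all large $k$.
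\end{proof}

\begin{lem}\label{lem:step}
$\displaystyle\mu_k\le\Big(1+\frac B{L_k}\Big)\mu_{k+1}+\frac{4e^{-k}}{L_k}$.
\end{lem}

\begin{proof}
Let $|z|=r_k$. By \eqref{eq:tail}, $|z^{d_{k+1}-d_k}g_k-g_{k+1}|\le e^{-a_k-k}$. Also $r_k^{-d_{k+1}}\le\exp(e^{1-k})$. Since $\log^+$ is $1$-Lipschitz and $1+e<4$, we get
\[
v_k(z)\le(a_k+u)^++4e^{-k},\qquad u=\log|g_{k+1}(z)|.
\]
Now $u\le\beta:=B(k+1)$, so the quotient
\[
\frac{(a+u)^+}{a+\beta}=\Big(1-\frac{\beta-u}{a+\beta}\Big)^+
\]
increases with $a>0$. Comparing $a=a_k$ with $a=a_{k+1}$ yields
\[
v_k(z)\le\frac{L_k+B}{L_{k+1}}\,v_{k+1}(z)+4e^{-k}.
\]
Average over $|z|=r_k$, use that the circular means of $v_{k+1}$ increase with the radius, and divide by $L_k$.
\end{proof}

\subsection{Proof of Theorem 1$'$}
The product $\prod(1+B/L_j)$ converges, because $\sum1/\omega(j)<\infty$. Iterating Lemma \ref{lem:step}, and using that $L_j$ increases, we obtain $\mu_k\le C\mu_l+Ce^{-k}/L_k$ for all $l>k$. Let $l\to\infty$. By Lemma \ref{lem:small},
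\[
\int v_k(r_k\zeta)\,d\m(\zeta)=L_k\mu_k\le Ce^{-k}.
\]
Put $\rho_k=\exp(-e^{-k})$, so that $r_k-\rho_k\ge ce^{-k}$. Since $v_k$ is nonnegative and lies below its Poisson integral in the disk $|z|<r_k$,
\[
v_k(z)\le\frac{2}{r_k-\rho_k}\cdot Ce^{-k}\le C,\qquad|z|=\rho_k.
\]
That is, $|g_k|\le Ce^{-a_k}$ on this circle. Fix $n\in\mathbb{Z}$. For large $k$, Cauchy's estimate gives
\[
|c(n)|\le Ce^{-a_k}\rho_k^{-(n+d_k)}.
\]
As $k\to\infty$, the last factor tends to $e$ and $a_k\to\infty$. Hence $c(n)=0$. \qed

\subsection{Remark}
A remark in \cite{KO06} leaves open whether the growth restriction on $\omega$ in Theorem 2$'$ can be dropped entirely. It cannot, as one would also expect from the theorem of Beurling and Borichev \cite{B88}. Lemma \ref{lem:small} uses only that $\omega(t)/t$ increases to infinity. It gives $v_k=o(a_k)$ on $|z|=\frac12$, and hence $|c(n)|\le2^{n+d_k}e^{-\omega(k)/4}$ for large $k$. So no null series satisfies \eqref{eq:decay} if in addition $\omega(k)\ge3e^k$ for infinitely many $k$. This is compatible with $\sum1/\omega(n)=\infty$: take $\omega(t)=3e^{t_j}t$ on $[t_j,t_{j+1})$, where the integers $t_j$ grow fast enough.

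\end{document}
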